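\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The spectral radius of $m$-dependent random matrices\\ with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectral radius of a large non-Hermitian random matrix $X$ whose entries are centered and $m$-dependent, assuming only that the normalized entries are uniformly square integrable. Up to an error that vanishes in probability, it is the square root of the spectral radius of $\E[X\otimes\overline X]$. No higher moment, density, stationarity or nondegeneracy of the covariance is required. For a stationary field with finite variance, the limit is read off from a $(2m+1)\times(2m+1)$ table of autocovariances. Under a condition on one-dimensional marginals, the result also holds for $m$-dependent columns with arbitrary dependence inside each column.
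\end{abstract}

\section{Introduction}

Let $X$ be an $n\times n$ matrix with i.i.d.\ centered entries of variance $1/n$, and let $\rho(X)$ be its spectral radius. Geman \cite{Ge} proved that $\rho(X)\le1+o(1)$ under a growth condition on all moments, and Bai and Yin \cite{BY} reduced the assumption to a finite fourth moment. For heavier tails the operator norm of $X$ can diverge, but the bound on $\rho(X)$ persists. Bordenave, Caputo, Chafa\"i and Tikhomirov \cite{BCCT} showed this for symmetric entries with $2+\varepsilon$ moments. Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} then proved that
\begin{equation}\label{eq:iid}
\rho(X)\to1\quad\text{in probability}
\end{equation}
with no assumption beyond finite variance. The lower bound in \eqref{eq:iid} comes from the circular law \cite{TV}.

For independent entries with variance profile $S=(s_{ij})$, the number $1$ is replaced by $\sqrt{\rho(S)}$; see \cite{AEK,Han}. Hachem and Louvaris \cite{HL} proved the upper bound under two moments for a large class of profiles. They state the matching lower bound as an expectation. The usual route to a lower bound goes through the limiting eigenvalue distribution, as in the work of Coste and Zhu on sparse digraphs \cite{CZ}. For variance profiles this distribution has been identified under additional moment and irreducibility conditions by Cook, Hachem, Najim and Renfrew \cite{CHNR}, and under a regularity condition that excludes atoms by Han and Song \cite{HSo}.

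For dependent entries, the closest work is that of Alt and Kr\"uger \cite{AK}. They allow correlations of infinite range which decay quickly in both indices, and they identify the radius as $\rho(\E X\otimes\overline X)^{1/2}$. Their upper bound assumes that all moments are finite. Their global law, which gives the lower bound, also assumes a lower bound on the covariance and an estimate on the least singular value. They derive that estimate from bounded conditional densities.

This leaves open whether \eqref{eq:iid} has an analogue for dependent entries under two moments. The proofs in \cite{BCG,HL} rest on an exact formula for $\E|\det(I-zX)|^2$. Already for the entries $n^{-1/2}(Z_{ij}+Z_{i-1,j-1})$, with $Z_{ij}$ i.i.d.\ and $\E|Z_{11}|^4=\infty$, this expectation is infinite.

\subsection{Model and notation}

Fix an integer $m\ge0$. A family indexed by a subset of $\mathbb Z$ or $\mathbb Z^2$ is \emph{$m$-dependent} if two subfamilies are independent whenever their index sets are at $\ell^\infty$-distance greater than $m$.

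Let $X=X(n)$ be a complex $n\times n$ random matrix with columns $x_1,\dots,x_n$. The letter $u$ denotes a deterministic row vector. In the following conditions, suprema are over all $n$, all $j\le n$ and all $u$ of norm one.
\begin{itemize}
\item[(A1)] The columns are centered and form an $m$-dependent sequence.
\item[(A2)] $\omega(T):=\sup\E\,(n|ux_j|^2-T)_+\to0$ as $T\to\infty$.
\item[(A3)] There is $q\in(2,4]$ with the following property. For every $\eta>0$ there are centered matrices $Y=Y(n)$, with columns $y_j$, such that the pairs $(x_j,y_j)$ form an $m$-dependent sequence and
\[
\sup\sqrt n\,\|u(x_j-y_j)\|_{L^2}\le\eta,\qquad \sup\sqrt n\,\|uy_j\|_{L^q}<\infty .
\]
\end{itemize}
Condition (A3) implies (A2). It says that $X$ can be truncated, and it asks for no moment of $X$ beyond the second. It holds whenever the entries of $\sqrt nX$ are centered, $m$-dependent and uniformly square integrable; see Corollary~\ref{cor:array}.

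Define a linear operator on $n\times n$ matrices and a number by
\[
\cS_{XY}[P]=\E\,XPY^*,\qquad r(X)=\rho(\cS_{XX})^{1/2}=\rho(\E X\otimes\overline X)^{1/2}.
\]
We write $[n]=\{1,\dots,n\}$ and denote the standard basis vectors by $e_i$. The Euclidean and operator norms are $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and the trace norm is $\|\cdot\|_1$. Matrices form a Hilbert space under $\|\cdot\|_F$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm of an operator on a Hilbert space. For $B\subset[n]$, let $X^B$ be the matrix $X$ with the columns in $B$ set to zero. Constants $C$ do not depend on $n$.

\subsection{Aim and organization of the paper}

We answer the question above for every finite range of dependence. Informally:
\begin{center}
\emph{For $m$-dependent entries with two moments, $\rho(X)-r(X)\to0$ in probability.}
\end{center}
Section~\ref{sec:back} collects facts about the operators $\cS_{XY}$ and some classical inequalities. Section~\ref{sec:res} contains the theorems and examples. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and the lower bound.

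For the upper bound, we expand $(I-zX)^{-1}$ over paths and keep only those paths whose vertices are far apart. The entries along such a path are independent, so two moments control the resulting sum $\Delta(z)$. We show that $(I-zX)\Delta(z)$ is close to the identity in operator norm when $|z|<1/r(X)$.

For the lower bound, we show that $\tr X^k$ is rarely small for a suitable $k$ of order $\log n$. We reserve a few short blocks of columns. Given the other columns, the trace is nearly a sum of independent contributions from these blocks, and a classical anti-concentration inequality applies. Neither the eigenvalue distribution nor the least singular value is used.

Several ingredients have precedents. Matrices of self-avoiding paths were used by Massouli\'e \cite{Ma} for random graphs, by Ding, Hopkins and Steurer \cite{DHS} for heavy-tailed noise, and by Brennecke, Xu and Yau \cite{BXY} to approximate an inverse in the Sherrington--Kirkpatrick model. Basrak, Cho, Heiny and Jung \cite{BCHJ} adapt the moment method to $m$-dependent entries by grouping the steps of a path into independent clusters. We use such a grouping in Proposition~\ref{prop:key}. Lemma~\ref{lem:color} is a variant of color-coding \cite{AYZ}, and Proposition~\ref{prop:cavity} is proved by a cavity argument.

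\section{Background: covariance operators and independent sums}\label{sec:back}

Let $X$ and $Y$ satisfy (A1) and (A2), and let the pairs $(x_j,y_j)$ be $m$-dependent. Splitting the columns into residue classes modulo $m+1$ gives a constant $\kappa\ge1$ such that
\begin{equation}\label{eq:kappa}
\E\Big|\sum_ja_jx_j\Big|^2\le\frac\kappa n\sum_j\|a_j\|^2
\end{equation}
for all deterministic row vectors $a_j$, and likewise for $Y$. Put $K_{jl}=\E x_jy_l^*$. Then $\|K_{jl}\|\le\kappa/n$, we have $K_{jl}=0$ for $|j-l|>m$, and $\cS_{XY}[P]=\sum_{j,l}P_{jl}K_{jl}$. Therefore
\begin{equation}\label{eq:HS}
\|\cS_{XY}\|_{\HS}^2=\sum_{j,l}\|K_{jl}\|_F^2\le(2m+1)\kappa^2,\qquad
\|\cS_{XY}[P]\|\le Cn^{-1/2}\|P\|_F .
\end{equation}
In particular $r(X)$ is bounded. In the same way,
\begin{equation}\label{eq:delete}
\|\cS_{X^BY^B}-\cS_{XY}\|_{\HS}^2\le C\frac{|B|}n,\qquad
\|\cS_{X^BY^B}[P]-\cS_{XY}[P]\|\le C\frac{|B|}n\|P\|.
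\end{equation}

The Hilbert--Schmidt bound makes the spectral theory of $\cS_{XY}$ uniform in $n$. The next lemma rests on a resolvent estimate of Carleman type (see \cite{Gil}) and on Tur\'an's second main theorem \cite[Chapter 5]{Mo}. The latter states that if $\max_{j\le N}|z_j|=1$ and $k_0\ge0$ is an integer, then
\begin{equation}\label{eq:turan}
\max_{k_0<k\le k_0+N}\Big|\sum_{j=1}^Nz_j^k\Big|\ge\Big(\frac N{8e(k_0+N)}\Big)^N .
\end{equation}

\begin{lemma}\label{lem:HS}
Let $M,\delta>0$. There are $C,\eta>0$, depending only on $M$ and $\delta$, such that the following holds for operators of Hilbert--Schmidt norm at most $M$ on any finite-dimensional Hilbert space.
\begin{itemize}
\item[(i)] If $\|T'-T\|\le\eta$, then $|\rho(T')-\rho(T)|\le\delta$.
\item[(ii)] If $\|T_s-T\|\le\eta$ for all $s$, then $\|T_1\cdots T_t\|\le C(\rho(T)+\delta)^t$.
\item[(iii)] If $\rho(T)\ge1/2$ and $k_0\ge C$, then $|\tr T^k|\ge k^{-C}\rho(T)^k$ for some integer $k\in[k_0,k_0+C]$.
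\end{itemize}
\end{lemma}

\begin{proof}
If $H$ is strictly upper triangular with row norms $h_i$, then Cauchy--Schwarz and induction give
\[
\|H^j\|_{\HS}^2\le\sum_{i_1<\dots<i_j}h_{i_1}^2\cdots h_{i_j}^2\le\|H\|_{\HS}^{2j}/j! .
\]
Put $T$ in Schur form, with diagonal part $D$, and take $H=(z-D)^{-1}(T-D)$. If $z$ is at distance at least $d$ from the spectrum, we obtain
\[
\|(z-T)^{-1}\|\le d^{-1}\sum_{j\ge0}(M/d)^j/\sqrt{j!}.
\]
For small $\eta$, each eigenvalue of $T'$ is thus within $\delta$ of an eigenvalue of $T$, and conversely. This proves (i).

Cauchy's formula gives $\|T^t\|\le C_1(\rho(T)+\delta/2)^t$. Expanding the product in the differences $T_s-T$ gives $\|T_1\cdots T_t\|\le C_1(\rho(T)+\delta/2+C_1\eta)^t$, which proves (ii).

At most $16M^2$ eigenvalues have modulus above $1/4$, and the others contribute at most $M^24^{2-k}$ to $\tr T^k$. Applying \eqref{eq:turan} to the former, divided by $\rho(T)$, proves (iii).
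\end{proof}

Let $\tau>\limsup r(X)$. Let $X_1,\dots,X_t$ be independent, where $X_s$ has the law of $X^{B_s}$ and $|B_s|\le n^{3/4}$. For large $n$ and all $t$, \eqref{eq:HS}, \eqref{eq:delete} and Lemma~\ref{lem:HS}(ii) give
\begin{equation}\label{eq:dec}
\E\|uX_1\cdots X_t\|^2=u\,\big(\cS_{X_1X_1}\cdots\cS_{X_tX_t}[I]\big)\,u^*\le C\tau^{2t}\|u\|^2 .
\end{equation}
If also $\tau>\limsup r(Y)$, we take independent copies of $(X,Y)$ and use Cauchy--Schwarz to get
\begin{equation}\label{eq:opop}
\|\cS_{XY}^t[P]\|\le C\tau^{2t}\|P\|.
\end{equation}
Since $\tau$ can always be decreased slightly, we absorb fixed powers of $t$ into bounds of the form $C\tau^t$ without comment.

We need two facts about sums of random variables; see \cite[Chapter 2]{Pe}. Let $Z_l$ be a centered sequence with a fixed range of dependence, and let $p>1$. The inequalities of von Bahr--Esseen and Marcinkiewicz--Zygmund, applied to residue classes, give
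\begin{equation}\label{eq:MZ}
\Big\|\sum_lZ_l\Big\|_{L^p}\le C\Big(\sum_l\|Z_l\|_{L^p}^{p\wedge2}\Big)^{1/(p\wedge2)} .
\end{equation}
For real $Z$ put $Q(Z;\lambda)=\sup_x\P(x\le Z\le x+\lambda)$. The Kolmogorov--Rogozin inequality states that, for independent real $Z_b$ and an absolute constant $C$,
\begin{equation}\label{eq:KR}
Q\Big(\sum_bZ_b;\lambda\Big)\le C\Big(\sum_b\big(1-Q(Z_b;\lambda)\big)\Big)^{-1/2}.
\end{equation}

Finally, call $\gamma=(\gamma_1,\dots,\gamma_t)\in[n]^t$ \emph{separated} if $|\gamma_s-\gamma_{s'}|>2m$ for all $s\ne s'$.

\begin{lemma}\label{lem:color}
There are random sets $\Lambda_1,\dots,\Lambda_t\subset[n]$, at mutual distance greater than $2m$, such that for all $\gamma\in[n]^t$,
\[
\P(\gamma_s\in\Lambda_s\text{ for all }s)=(t+1)^{-(2m+1)t}\,\one\{\gamma\text{ is separated}\}.
\]
\end{lemma}

\begin{proof}
Give the integers independent uniform labels in $\{0,\dots,t\}$. Put $j\in[n]$ into $\Lambda_s$ if $j$ has label $s$ and $j+1,\dots,j+2m$ all have label $0$.
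\end{proof}

\section{Results for $m$-dependent non-Hermitian matrices}\label{sec:res}

\subsection{The spectral radius for $m$-dependent columns}

\begin{theorem}\label{thm:upper}
Assume {\rm(A1)} and {\rm(A2)}. Then $\P(\rho(X)>r(X)+\varepsilon)\to0$ for every $\varepsilon>0$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)} and {\rm(A3)}. Then
\[
\rho(X)-\rho\big(\E X\otimes\overline X\big)^{1/2}\longrightarrow0\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
A bound on second moments cannot replace uniform integrability; see \cite{MR} for examples of this kind. Let the $X_{ij}$ be i.i.d., equal to $2$ and to $-2$ with probability $1/(8n)$ each, and zero otherwise. Then $r(X)=1$. With probability bounded away from zero, some column $x_j$ equals $\pm2e_j$, and then $\rho(X)\ge2$.
\end{remark}

\subsubsection{The path sums used in the proofs}

For $\gamma\in[n]^t$ put
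\[
X_{u,\gamma}=(uX)_{\gamma_1}X_{\gamma_1\gamma_2}\cdots X_{\gamma_{t-1}\gamma_t}.
\]
The $s$th factor is a linear function of the column $x_{\gamma_s}$. The factors are therefore independent when $\gamma$ is separated. Let $V_0=\Delta_0=I$, and for $t\ge1$ let
\[
(V_t)_{ij}=\sum_{\gamma\text{ separated},\ \gamma_t=j}X_{e_i^*,\gamma}.
\]
Define $(\Delta_t)_{ij}$ by the same sum, restricted to paths with $|\gamma_s-i|>2m$ for all $s$. Put $R_t=V_t-\Delta_t$. We write $V_t(X)$ when the underlying matrix matters. By definition,
\begin{equation}\label{eq:rec}
X\Delta_{t-1}=V_t=\Delta_t+R_t .
\end{equation}
We shall see that $R_t$ has bounded Frobenius norm and vanishing operator norm.

\subsection{The spectral radius for $m$-dependent fields}

\begin{corollary}\label{cor:array}
Suppose that the entries of $X$ are centered and form an $m$-dependent array, and that the variables $n|X_{ij}|^2$, over all $n,i,j$, are uniformly integrable. Then $\rho(X)-r(X)\to0$ in probability.
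\end{corollary}

\begin{proof}
Let $Y_{ij}$ be $X_{ij}\one\{\sqrt n|X_{ij}|\le T\}$ minus its mean. Apply \eqref{eq:MZ} inside a column, with $p=2$ for $X-Y$ and $p=4$ for $Y$. Taking $T$ large gives (A3) with $q=4$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $(W_{ij})_{i,j\in\mathbb Z}$ be a stationary $m$-dependent field with $\E W_{00}=0$ and $\E|W_{00}|^2<\infty$. Let $\mathbf c$ be the $(2m+1)\times(2m+1)$ matrix with entries $\mathbf c_{ab}=\E W_{ab}\overline{W_{00}}$, where $|a|,|b|\le m$. Then
\[
n^{-1/2}\rho\big((W_{ij})_{i,j\in[n]}\big)\longrightarrow\sqrt{\rho(\mathbf c)}\quad\text{in probability.}
\]
\end{corollary}

\begin{proof}
Let $X=n^{-1/2}(W_{ij})_{i,j\in[n]}$. Put $\Psi(P)_b=n^{-1}\sum_{j-l=b}P_{jl}$ for $|b|\le m$, and let $\Phi(w)$ be the banded Toeplitz matrix $(w_{i-i'})$. Then $\cS_{XX}=\Phi\,\mathbf c\,\Psi$ has the same spectral radius as $\mathbf c\,\Psi\Phi=\mathbf c\operatorname{diag}(1-|a|/n)$. This matrix tends to $\mathbf c$, so Corollary~\ref{cor:array} gives the claim.
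\end{proof}

\subsection{Examples}

In the examples, the $Z_{ij}$ are i.i.d.\ with mean zero and variance one. Their law is otherwise arbitrary.

\medskip\noindent{\bf Moving averages.}
For $W_{ij}=\sum_{k,l=0}^mh_{kl}Z_{i-k,j-l}$ we have $\mathbf c_{ab}=\sum_{k,l}h_{k+a,l+b}\overline{h_{kl}}$. For instance, both fields
\[
W^\pm_{ij}=Z_{ij}+Z_{i-1,j}\pm(Z_{i,j-1}+Z_{i-1,j-1})
\]
have variance $4$. The limit in Corollary~\ref{cor:field} is $\sqrt6$ for $W^+$ and $\sqrt2$ for $W^-$.

\medskip\noindent{\bf Random volatility.}
Let $W_{ij}=Z_{ij}\,g(Z_{i+1,j},Z_{i,j+1})$ with $g$ square integrable. The entries are uncorrelated, although large entries may occur in clusters. The limit is $(\E|W_{00}|^2)^{1/2}$.

\medskip\noindent{\bf Vector moving averages.}
Let $z_j=(Z_{ij})_{i\in[n]}$ and $x_j=n^{-1/2}\sum_{s=0}^mA_sz_{j-s}$, where the $A_s$ are deterministic matrices of bounded operator norm. Truncating the $Z_{ij}$ gives (A3), so Theorem~\ref{thm:main} applies. Correlations inside a column need not decay with distance.

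\medskip\noindent{\bf Variance profiles.}
Let $X_{ij}=\sqrt{s_{ij}}Z_{ij}$ with $0\le s_{ij}\le C/n$. Corollary~\ref{cor:array} gives $\rho(X)-\sqrt{\rho(S)}\to0$ in probability. This proves the lower bound expected in \cite{HL} for all such profiles and all entry laws. We do not treat the sparse profiles that are also considered there.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

In this section $X$ satisfies (A1) and (A2), $\tau>\limsup r(X)$, and $n$ is large.

\subsection{Second moments of sums over separated paths}

Write $\langle f\rangle$ for the average of a function $f$ over $[n]^t$.

\begin{proposition}\label{prop:key}
Fix $A>0$ and an integer $p\ge1$. Let $1\le t\le A\log n$, let $\varphi:[n]^t\to\mathbb C$ depend on at most $p$ coordinates, and let $B_1,\dots,B_t\subset[n]$ have at most $n^{3/4}$ elements each. Then, uniformly in these data,
\[
\E\Big|\sum_{\substack{\gamma\text{ separated}\\ \gamma_s\notin B_s\text{ for all }s}}\varphi(\gamma)X_{u,\gamma}\Big|^2\le C\tau^{2t}\|u\|^2\langle|\varphi|^2\rangle .
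\]
\end{proposition}

\begin{proof}
We may assume $\|u\|=\max|\varphi|=1$. Then $\langle|\varphi|^2\rangle\ge n^{-p}$, so the right side is at least $n^{-D}$ for a constant $D$. Additive errors of this size are harmless. Let $X_1,\dots,X_t$ be as in \eqref{eq:dec}, and put
\[
T(g)=\sum_{\gamma\in[n]^t}g(\gamma)(uX_1)_{\gamma_1}(X_2)_{\gamma_1\gamma_2}\cdots(X_t)_{\gamma_{t-1}\gamma_t}.
\]

\emph{Step 1: independent matrices.} Suppose that $g$ depends only on the coordinates $s_1<\dots<s_d=t$. We claim that
\begin{equation}\label{eq:step1}
\E|T(g)|^2\le C^d\tau^{2t}\langle|g|^2\rangle .
\end{equation}
For $d=1$, apply \eqref{eq:kappa} to $X_t$ and then use \eqref{eq:dec}. For $d>1$, put $s=s_{d-1}$ and write
\[
T(g)=\sum_lw_lX_{s+1}\cdots X_te_l .
\]
Here $w_l$ is the row vector whose $j$th entry is the sum of length $s$ with weight $g(\cdot,l)\one\{\gamma_s=j\}$. The same two inequalities give
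\[
\E|T(g)|^2\le\frac Cn\,\tau^{2(t-s)}\sum_{l,j}\E|(w_l)_j|^2 .
\]
Now \eqref{eq:step1} follows by induction on $d$. In particular, $\E|T(g)|^2\le C^t\langle|g|^2\rangle$ for every $g$.

\emph{Step 2: the separation constraint.} For a set $F$ of pairs $\{s,s'\}\subset[t]$, let $\chi_F(\gamma)$ be the indicator that $|\gamma_s-\gamma_{s'}|\le2m$ for every pair in $F$. For an integer $h\ge1$, the Bonferroni inequalities give
\[
\one_{\rm sep}=\sum_{|F|<h}(-1)^{|F|}\chi_F+\chi,\qquad|\chi|\le\sum_{|F|=h}\chi_F ,
\]
where $\one_{\rm sep}$ is the indicator of the separated paths. A graph with $h$ edges has a spanning forest with at least $\sqrt h$ edges. Hence $\langle\chi_F\rangle\le((4m+1)/n)^{\sqrt h}$ when $|F|=h$, and
\[
\E|T(\varphi\chi)|^2\le C^tt^{4h}\big((4m+1)/n\big)^{\sqrt h}.
\]
Since $t\le A\log n$, this is at most $n^{-D}$ if $h$ is a large constant. Each of the remaining functions $\varphi\chi_F$ depends on at most $p+2h$ coordinates, and there are at most $ht^{2h}$ of them. By \eqref{eq:step1}, after absorbing powers of $t$,
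\begin{equation}\label{eq:step2}
\E|T(\varphi\one_{\rm sep})|^2\le C\tau^{2t}\langle|\varphi|^2\rangle .
\end{equation}

\emph{Step 3: a single matrix.} Let $\zeta_s(\gamma)$ be the $s$th factor of $X_{u,\gamma}$. Let $\gamma$ and $\gamma'$ be separated. Match $\gamma_s$ with $\gamma'_{s'}$ if they are within distance $m$. Each vertex has at most one partner. The matched pairs and the unmatched vertices form clusters at mutual distance greater than $m$, so their columns are independent. An unmatched vertex makes the expectation vanish. Consequently
\[
\E X_{u,\gamma}\overline{X_{u,\gamma'}}=\sum_\pi\prod_{s=1}^t\E\,\zeta_s(\gamma)\overline{\zeta_{\pi(s)}(\gamma')},
\]
where $\pi$ runs over the permutations of $[t]$, and at most one term is nonzero.

Let $f=\varphi\one_{\rm sep}\prod_s\one\{\gamma_s\notin B_s\}$. The second moment in the proposition is $\sum_\pi I_\pi$, where
\[
I_\pi=\sum_{\gamma,\gamma'}f(\gamma)\overline{f(\gamma')}\prod_s\E\,\zeta_s(\gamma)\overline{\zeta_{\pi(s)}(\gamma')}.
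\]
This is the inner product of the vector $\sum_\gamma f(\gamma)\,\zeta_1(\gamma)\otimes\dots\otimes\zeta_t(\gamma)\in L^2(\P)^{\otimes t}$ with its image under a permutation of the tensor factors. Therefore
\begin{equation}\label{eq:few}
|I_\pi|\le\E|T(\varphi\one_{\rm sep})|^2 .
\end{equation}

Call $s$ a \emph{break} of $\pi$ if $s\ge2$, $\pi(s)\ge2$ and $\pi(s)\ne\pi(s-1)+1$. A permutation is determined by its pairs $(s,\pi(s))$ at the breaks, at $s=1$ and at $s=\pi^{-1}(1)$. So at most $t^{2b+4}$ permutations have $b$ breaks. We claim that each of them satisfies
\begin{equation}\label{eq:many}
|I_\pi|\le((2m+1)\kappa)^t\,n^{-b/14}.
\end{equation}

Write $\gamma'_{\pi(s)}=\gamma_s+a_s$ and fix the offsets $a_s\in\{-m,\dots,m\}$. Terms with an index outside $[n]$ are read as zero. Every covariance in $I_\pi$ has modulus at most $\kappa/n$. If $s$ is a break, then $s^\circ=\pi^{-1}(\pi(s)-1)$ differs from $s-1$ and $s$. The $s$th covariance is then the entry in position $(\gamma_{s-1},\gamma_{s^\circ}+a_{s^\circ})$ of $\E x_{\gamma_s}x_{\gamma_s+a_s}^*$. This matrix has operator norm at most $\kappa/n$. The average of the modulus of this entry over $\gamma_{s^\circ}\in[n]$ is thus at most $(\kappa/n)n^{-1/2}$.

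Each index belongs to at most three of the triples $\{s-1,s,s^\circ\}$. We can therefore select at least $b/7$ breaks with disjoint triples. Their averages over $\gamma$ factorize, which proves \eqref{eq:many}.

For a large constant $b_0$, \eqref{eq:many} shows that the permutations with more than $b_0$ breaks contribute at most $n^{-D}$. There are at most $Ct^{2b_0+4}$ other permutations. For these we use \eqref{eq:few} and \eqref{eq:step2}.
\end{proof}

For $1\le t\le A\log n$, the proposition gives
\begin{equation}\label{eq:entries}
\E|(V_t)_{ij}|^2+\E|(\Delta_t)_{ij}|^2\le\frac{C\tau^{2t}}n,\qquad
\E|(R_t)_{ij}|^2\le C\tau^{2t}\Big(\frac1{n^2}+\frac{\one\{|i-j|\le2m\}}n\Big).
\end{equation}
For the second bound, split the paths according to the first $s$ with $|\gamma_s-i|\le2m$. Use the sets $B_1,\dots,B_{s-1}$ to forbid earlier visits, and take $\varphi=\one\{|\gamma_s-i|\le2m,\ \gamma_t=j\}$.

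\subsection{Operator norm of the remainder}

\begin{lemma}\label{lem:R}
For each fixed $t$, $\E\|R_t\|\to0$.
\end{lemma}

\begin{proof}
Call a sequence of random $n\times n$ matrices $H$ \emph{negligible} if $\E\|H\|_F^2$ is bounded and $\|H\|\to0$ in probability. In that case $\E\|H\|\to0$ as well.

We first show that $HX^B$ is negligible whenever $H$ is negligible and independent of $X^B$. Here $B$ is any deterministic set. The Frobenius bound follows from \eqref{eq:kappa}. By splitting into residue classes, we may assume that the columns outside $B$ are independent. With sums over these columns,
\[
\|HX^B\|^4\le\sum_j\|Hx_j\|^4+\sum_{j\ne l}|x_l^*H^*Hx_j|^2 .
\]
Given $H$, the second sum has mean at most $\kappa^2\|H\|^2\|H\|_F^2$, which tends to zero in probability. The variable $n\|Hx_j\|^2/\|H\|_F^2$ is a convex combination of variables $n|ux_j|^2$ with $\|u\|=1$. Jensen's inequality and a union bound give
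\[
\P\Big(\max_j\|Hx_j\|^2>2\varepsilon\|H\|_F^2\,\Big|\,H\Big)\le\omega(\varepsilon n)/\varepsilon\to0 .
\]
Since $\sum_j\|Hx_j\|^2$ has bounded mean, the first sum also tends to zero in probability.

Now consider $R_t$. At most two vertices of a separated path lie within distance $2m$ of $i$. The indicator that some vertex does so equals
\[
\sum_s\sum_{|a|\le2m}\one\{\gamma_s=i+a\}-\sum_{s<s'}\one\{|\gamma_s-i|\le2m,\ |\gamma_{s'}-i|\le2m\}.
\]
By Proposition~\ref{prop:key}, each term of the second sum produces a matrix whose expected squared Frobenius norm is $O(1/n)$.

Fix a term $(s,a)$ of the first sum. Take the sets of Lemma~\ref{lem:color} independently of $X$, and let $X_{(d)}$ keep only the columns of $X$ in $\Lambda_d$. The matrix produced by this term is a constant times the average, over these sets, of
\[
DX_{(s+1)}\cdots X_{(t)},\qquad\text{where }D_{il}=\one\{l=i+a\}\,(X_{(1)}\cdots X_{(s)})_{il}.
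\]
It suffices to show that this product is negligible for every deterministic sequence of choices of the sets. For such a choice the matrices $X_{(d)}$ are independent.

The matrix $n^{-1/2}I$ is negligible, hence so is $H=n^{-1/2}X_{(1)}\cdots X_{(s-1)}$. Let $h_i$ be its rows. Each entry $D_{i,i+a}$ is either zero or $\sqrt n\,h_ix_{i+a}$, with $x_{i+a}$ independent of $H$. Thus $\E\|D\|_F^2\le\kappa\,\E\|H\|_F^2$, and
\[
\P\big(\|D\|^2>2\varepsilon\mid H\big)\le\sum_i\frac{\|h_i\|^2}\varepsilon\,\omega\Big(\frac\varepsilon{\|h_i\|^2}\Big)
\le\frac{\|H\|_F^2}\varepsilon\,\omega\Big(\frac\varepsilon{\|H\|^2}\Big).
\]
The right side tends to zero in probability, so $D$ is negligible. Multiplying by $X_{(s+1)},\dots,X_{(t)}$ in turn preserves this property.
\end{proof}

\subsection{Construction of the resolvent}

\begin{proposition}\label{prop:res}
Let $A,\varrho>0$ with $\varrho\limsup r(X)<1$. There are events $\Omega\in\sigma(X)$ with $\P(\Omega)\to1$ on which $G(z)=(I-zX)^{-1}$ exists for all $|z|\le\varrho$. With suprema over this disc, we have for all $i,j$
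\begin{equation}\label{eq:G}
\E\big[\one_\Omega\sup\|e_i^*G(z)\|^2\big]\le C,\qquad
\E\big[\one_\Omega\sup|G(z)_{ij}-\delta_{ij}|\big]\le Cn^{-1/2}.
\end{equation}
For $1\le t\le A\log n$ and $J\subset[n]$, the submatrix with rows in $J$ satisfies
\begin{equation}\label{eq:tracenorm}
\E\big[\one_\Omega\|(X^t-V_t)_{J,[n]}\|_1\big]\le C\varrho^{-t}|J|^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\tau$ with $\limsup r(X)<\tau<1/\varrho$. Choose an integer $\ell=O(\log n)$ with $\ell>A\log n$ and $(\varrho\tau)^\ell\le1/n$. Put
\[
\Delta(z)=\sum_{t=0}^{\ell-1}z^t\Delta_t,\qquad R(z)=\sum_{t=1}^{\ell-1}z^tR_t+z^\ell V_\ell .
\]
By \eqref{eq:rec},
\[
(I-zX)\Delta(z)=I-R(z).
\]
Summing \eqref{eq:entries} in $L^2$ gives
\begin{equation}\label{eq:sup}
\E\sup|\Delta(z)_{ij}-\delta_{ij}|^2\le C/n,\qquad \E\sup\|R(z)e_j\|^2\le C/n .
\end{equation}
For each fixed $t_0$, bounding the later terms in Frobenius norm gives
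\[
\E\sup\|R(z)\|\le\sum_{t\le t_0}\varrho^t\,\E\|R_t\|+C(\varrho\tau)^{t_0}+Cn^{-1/2}.
\]
By Lemma~\ref{lem:R}, the left side tends to zero.

Let $\Omega=\{\sup\|R(z)\|\le1/2\}$. On $\Omega$ the matrix $I-zX$ is invertible, and
\[
G=\Delta(I-R)^{-1}=\Delta+GR .
\]
Hence $\|e_i^*G\|\le2\|e_i^*\Delta\|$ and $|(G-\Delta)_{ij}|\le\|e_i^*G\|\,\|Re_j\|$. Together with \eqref{eq:sup}, this proves \eqref{eq:G}.

For $1\le t<\ell$, the matrix $X^t-V_t$ is the $t$th Taylor coefficient of $G-\Delta-R=(G-I)R$. The rows in $J$ of this function have trace norm at most $\|(G-I)_{J,[n]}\|_F\|R\|_F$. Cauchy's estimate and Cauchy--Schwarz give \eqref{eq:tracenorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $r(X)$ is bounded, it suffices to consider subsequences along which $r(X)\to r$. Take $\varrho=(r+\varepsilon/2)^{-1}$. On $\Omega$ we have $\rho(X)<r+\varepsilon/2$.
\end{proof}

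\section{Proof of Theorem \ref{thm:main}}\label{sec:lower}

Put $\theta=\frac12(\frac12-\frac1q)$, so that $0<\theta\le1/8$.

\subsection{Correlation with a truncated matrix}

Under two moments, quadratic expressions in $V_t(X)$ need not concentrate at a polynomial rate. They do concentrate at such a rate once one of the two factors is built from $Y$.

\begin{proposition}\label{prop:cavity}
Let $X$ and $Y$ satisfy {\rm(A1)} and {\rm(A2)}, with $m$-dependent pairs $(x_j,y_j)$, and let $Y$ satisfy the $L^q$ bound in {\rm(A3)}. Let $\tau$ exceed $\limsup r(X)$ and $\limsup r(Y)$, and fix $A>0$. For large $n$, all $t\le A\log n$, unit row vectors $u,\hat u$ and deterministic $P$,
\[
\E\big|uV_t(X)PV_t(Y)^*\hat u^*-u\,\cS_{XY}^t[P]\,\hat u^*\big|\le C\tau^{2t}n^{-\theta}\|P\|.
\]
\end{proposition}

\begin{proof}
Let $v=uV_t(X)$ and $w=uV_{t+1}(X)$. Define $\hat v,\hat w$ in the same way from $\hat u$ and $Y$. It suffices to show that, for $\|P\|\le1$,
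\begin{equation}\label{eq:onestep}
\E\big|wP\hat w^*-v\,\cS_{XY}[P]\,\hat v^*\big|\le C\tau^{2t}n^{-\theta}.
\end{equation}
Indeed, the proposition follows by iterating this bound and using \eqref{eq:opop}. In the rest of the proof, $O(\cdot)$ hides a factor $C\tau^t$ for each path sum that occurs.

Put $h=n^{-1/4}$. Partition $[n]$ into at most $\sqrt n$ intervals $J$ of length at most $3\sqrt n$. Then
\begin{equation}\label{eq:split}
wP\hat w^*=\sum_Jw_J\big((\hat wP^*)_J\big)^*,
\end{equation}
where the subscript denotes restriction to $J$. An error $O(h^3)$ in $L^1$ for each $J$ is admissible, because $\sqrt n\,h^3=n^{-1/4}$.

Fix $J$, and let $U$ and $B$ be its neighborhoods of radius $m$ and $3m$. Let $v',w',\hat v',\hat w'$ be the sums restricted to paths with $\gamma_1,\dots,\gamma_t\notin B$. The last vertex $\gamma_{t+1}$ of a path in $w'$ or $\hat w'$ is allowed to lie in $B$. Let $H$ be deterministic with $\|H\|\le1$. Proposition~\ref{prop:key} gives, in $L^2$,
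\begin{gather*}
\|v\|+\|v'\|=O(1),\qquad\|v-v'\|=O(h),\\
\|(wH)_J\|+\|(w'H)_J\|=O(h),\qquad\|((w-w')H)_J\|=O(h^2).
\end{gather*}
Here the $l$th coordinate of $wH$ corresponds to $\varphi=H_{\gamma_{t+1}l}$, for which $\langle|\varphi|^2\rangle\le1/n$. For the differences, split according to the first visit to $B$. This multiplies $\langle|\varphi|^2\rangle$ by $|B|/n\le Ch^2$. The same bounds hold with hats. We may therefore replace $w,\hat w$ by $w',\hat w'$ in the $J$th term of \eqref{eq:split}, at a cost $O(h^3)$.

Let $\hat w^\circ$ be $\hat w'$ with the coordinates in $U$ set to zero. A vertex in $U$ is at distance greater than $2m$ from every vertex outside $B$. Hence $w'_l=v'x_l$ and $\hat w'_l=\hat v'y_l$ for $l\in U$. The $J$th term becomes
\begin{equation}\label{eq:two}
\sum_{j\in J}(v'x_j)\overline{(\hat w^\circ P^*)_j}+\sum_{j\in J,\,l\in U}P_{jl}\,(v'x_j)\overline{(\hat v'y_l)} .
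\end{equation}

The pair $(v',\hat w^\circ)$ is independent of the columns in $J$. Proposition~\ref{prop:key}, with $B_{t+1}=U$, gives $\|(\hat w^\circ P^*)_J\|=O(h)$ in $L^2$. By \eqref{eq:kappa}, the first sum in \eqref{eq:two} is $O(n^{-1/2}h)=O(h^3)$ in $L^1$.

For the second sum, condition on $(v',\hat v')$, which is independent of the columns in $U$. The conditional mean is $v'P^{J}\hat v'^*$, where $P^{J}=\sum_{j\in J}\sum_lP_{jl}K_{jl}$. Since $\|P^{J}\|\le Ch^2$, removing the primes costs $O(h^3)$. Also $\sum_JP^{J}=\cS_{XY}[P]$. This produces the main term in \eqref{eq:onestep}. It remains to bound the conditional fluctuation.

Consider first the terms with $|j-l|>2m$, which have mean zero. By Lemma~\ref{lem:color} with $t=2$, their sum is a constant times an average of bilinear forms in two independent families of columns. Two applications of \eqref{eq:kappa} bound its conditional $L^2$ norm by
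\[
Cn^{-1}\|P_{J,U}\|_F\,\|v'\|\|\hat v'\|\le Ch^3\|v'\|\|\hat v'\| .
\]
Next, center the terms with $|j-l|\le2m$ and group them by $j$. This gives a $5m$-dependent sequence. Let $1/p=1/2+1/q$. By H\"older's inequality, each member has conditional $L^p$ norm at most $Cn^{-1}\|v'\|\|\hat v'\|$. By \eqref{eq:MZ}, their sum is $O(n^{1/(2p)-1})$ in $L^1$. Summing over $J$ gives $O(n^{1/(2p)-1/2})=O(n^{-\theta})$, and \eqref{eq:onestep} follows.
\end{proof}

\subsection{Anti-concentration of the trace}

\begin{proposition}\label{prop:trace}
Assume {\rm(A1)}, {\rm(A3)} and $r(X)\to1$. For every $A>0$ there are integers $k\in[A\log n,2A\log n]$ such that
\[
\P\big(|\tr X^k|\ge n^{-1/2}\big)\to1 .
\]
\end{proposition}

The proof takes up the rest of this subsection.

\subsubsection{Choice of the power and of the blocks}

Let $\delta\in(0,1/2)$, and put
\[
\tau=e^\delta,\qquad\varrho=e^{-2\delta},\qquad\psi=n^{A\delta},\qquad N=\lfloor n^{\theta/10}\rfloor,\qquad L=N^4,\qquad\sigma=(L/n)^{1/2}.
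\]
We write $Z\lesssim b$ if $\P(|Z|>\psi^{C_0}b)\to0$ for an exponent $C_0$ that depends only on $q$. For $k\le2A\log n$ we have $e^{\delta k}\le\psi^2$. This notation therefore absorbs the factors $\tau^{2k}$ and $\varrho^{-2k}$. It also absorbs all constants and fixed powers of $k$, even those depending on $\delta$. By Markov's inequality, a bound of this form on $\E|Z|$ implies $Z\lesssim b$.

Only finitely many exponents will occur, and none depends on $\delta$. We fix $\delta$ so small that $\psi^{C_0}=o(N)$ for all of them.

Take $Y$ from (A3) with $\eta\le1$. As in \eqref{eq:HS}, the operators $\cS:=\cS_{XY}$ and $\cS_{YY}$ are within $C\eta$ of $\cS_{XX}$ in Hilbert--Schmidt norm, with $C$ independent of $\eta$. By Lemma~\ref{lem:HS}(i), we can fix $\eta$ so that for large $n$
\[
\rho(\cS)\ge e^{-\delta},\qquad r(Y)\le e^{\delta/2}.
\]
Lemma~\ref{lem:HS}(iii) provides $k\in[A\log n,2A\log n]$ with $|\tr\cS^k|\ge\psi^{-3}$.

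Computing this trace in the basis of matrix units gives
\[
\tr\cS^k=\sum_{|j-l|\le m}\big(\cS^{k-1}[K_{jl}]\big)_{jl}.
\]
By \eqref{eq:opop}, the terms are uniformly $\lesssim1/n$. Cut $[n]$ into intervals of length $L$ and one shorter remainder. For an interval $J$ of length $L$, let $t_J$ be the sum of the terms with $j,l\in J$. Then
\[
t_J\lesssim\sigma^2,\qquad \tr\cS^k-\sum_Jt_J\lesssim\frac1L+\frac Ln .
\]
Hence at least $\psi^{-C_0}n/L$ of the intervals satisfy
\begin{equation}\label{eq:tJ}
|t_J|\ge\psi^{-4}\sigma^2 .
\end{equation}
Choose $N$ of these, $J_1,\dots,J_N$, no two of them adjacent.

Let $\cJ$ be their union, let $B$ be the neighborhood of $\cJ$ of radius $m$, and let $\partial=B\setminus\cJ$. Thus $|\partial|\le2mN$. Put $X_0=X^B$ and $Y_0=Y^B$. By \eqref{eq:delete} and Lemma~\ref{lem:HS}(i), we have $r(X_0)\to1$ and $\limsup r(Y_0)<\tau$. So Proposition~\ref{prop:res} applies to $X$ and $X_0$, and Proposition~\ref{prop:cavity} applies to $(X_0,Y_0)$ and $(Y_0,Y_0)$, in each case with $2A$ in place of $A$.

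Let $\cF$ be generated by the pairs $(x_j,y_j)$ with $j\notin B$. The $N$ blocks $(x_j,y_j)_{j\in J_b}$ and $\cF$ are mutually independent. Define
\[
\xi_b=\sum_{j\in J_b}e_j^*X_0^{k-1}x_j .
\]
Given $\cF$, these variables are independent and centered.

\subsubsection{Linearization of the trace}

\begin{lemma}\label{lem:lin}
We have $\displaystyle\tr X^k-\tr X_0^k-k\sum_{b=1}^N\xi_b\lesssim Nn^{-1/2}$.
\end{lemma}

\begin{proof}
We use two elementary facts. The $k$th Taylor coefficient of $-\log\det(I-zH)$ is $k^{-1}\tr H^k$. Also $|\log\det(I+H)-\tr H|\le\|H\|_F^2$ when $\|H\|_F\le1/2$, where the logarithm is defined by its power series.

First we remove the columns in $\partial$. Jacobi's identity for complementary minors gives
\[
\frac{\det(I-zX^\partial)}{\det(I-zX)}=\det G(z)_{\partial,\partial}.
\]
By \eqref{eq:G}, with suprema over $|z|\le\varrho$,
\[
\sup|\tr(G_{\partial,\partial}-I)|\lesssim Nn^{-1/2},\qquad\sup\|G_{\partial,\partial}-I\|_F\lesssim N^2n^{-1/2}.
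\]
So with probability tending to one, the logarithm of the ratio is analytic on the disc, and its supremum is $\lesssim Nn^{-1/2}$. Cauchy's estimate gives $\tr X^k-\tr(X^\partial)^k\lesssim Nn^{-1/2}$.

Next we remove the columns in $\cJ$. Let $G_0$ and $\Omega_0\in\cF$ be given by Proposition~\ref{prop:res} for $X_0$. On $\Omega_0$,
\[
\frac{\det(I-zX^\partial)}{\det(I-zX_0)}=\det(I-H(z)),\qquad
H(z)=z(G_0(z)X)_{\cJ,\cJ}=\sum_{t\ge0}z^{t+1}(X_0^tX)_{\cJ,\cJ}.
\]
By \eqref{eq:G} and Cauchy's estimate,
\begin{equation}\label{eq:rows}
\E\big[\one_{\Omega_0}\|e_i^*X_0^t\|^2\big]\le C\varrho^{-2t}\qquad\text{for all }t\ge0 .
\end{equation}
The columns in $\cJ$ are independent of $\cF$. Applying \eqref{eq:kappa} to each entry and summing the series gives
\[
\sup_{|z|\le\varrho^2}\|H(z)\|_F\lesssim NLn^{-1/2}.
\]
The $k$th coefficient of $\tr H(z)$ is $\sum_b\xi_b$. Cauchy's estimate on this smaller disc yields
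\[
\tr(X^\partial)^k-\tr X_0^k-k\sum_b\xi_b\lesssim N^{10}/n\le n^{-1/2}.\qedhere
\]
\end{proof}

\subsubsection{The contribution of one block}

A lower bound on the variance of $\xi_b$ would not be enough, since the variance could come from very rare events. We show instead that $\xi_b$ is correlated with a variable that has a higher moment, namely
\[
\hat\xi_b=\sum_{j\in J_b}e_j^*V_{k-1}(Y_0)\,y_j .
\]

\begin{lemma}\label{lem:block}
There is $C_1$, depending only on $q$, such that with probability tending to one, uniformly in $b$,
\[
\E\big[|\xi_b|^2\,\big|\,\cF\big]^{1/2}\le\psi^{C_1}\sigma,\qquad
\E\big[|\hat\xi_b|^q\,\big|\,\cF\big]^{1/q}\le\psi^{C_1}\sigma,\qquad
\big|\E\big[\xi_b\overline{\hat\xi_b}\,\big|\,\cF\big]\big|\ge\psi^{-C_1}\sigma^2 .
\]
\end{lemma}

\begin{proof}
Put $J=J_b$. All estimates below are uniform in $b$. Let $a_j$, $v_j$ and $\hat v_j$ be the $j$th rows of $X_0^{k-1}$, $V_{k-1}(X_0)$ and $V_{k-1}(Y_0)$. The first bound follows from \eqref{eq:kappa} and \eqref{eq:rows}. The second follows from \eqref{eq:MZ}, the $L^q$ bound in (A3), and \eqref{eq:entries} for $Y_0$.

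The conditional covariance is
\[
\Gamma=\sum_{j,l\in J}a_jK_{jl}\hat v_l^*=\sum_{j\in J}a_jz_j^*,\qquad\text{where } z_j=\sum_{l\in J}\hat v_lK_{jl}^* .
\]
We first evaluate it with $v_j$ in place of $a_j$. A telescoping sum, together with \eqref{eq:delete} and \eqref{eq:opop}, shows that
\[
\big\|\cS_{X_0Y_0}^{k-1}[P]-\cS^{k-1}[P]\big\|\lesssim\frac{NL}n\|P\| .
\]
Apply Proposition~\ref{prop:cavity} to each of the $O(L)$ nonzero terms $v_jK_{jl}\hat v_l^*$. This gives
\begin{equation}\label{eq:mainterm}
\sum_{j\in J}v_jz_j^*-t_J\lesssim\sigma^2\Big(n^{-\theta}+\frac{NL}n\Big)\lesssim\frac{\sigma^2}N .
\end{equation}

To control the replacement, we bound the operator norm of the $L\times n$ matrix $Z$ with rows $z_j$. The entry $z_iz_j^*$ of $ZZ^*$ is a sum of terms $\hat v_lP\hat v_{l'}^*$ with $l,l'\in J$, $|l-i|\le m$, $|l'-j|\le m$ and $P=K_{il}^*K_{jl'}$. Note that $\|P\|\le\kappa^2/n^2$. By Proposition~\ref{prop:cavity} for $(Y_0,Y_0)$, such a term differs from $(\cS_{Y_0Y_0}^{k-1}[P])_{ll'}$ by at most $C\tau^{2k}n^{-2-\theta}$ in $L^1$.

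Put $D_{ll'}=\sum_{s,s'}|(\E y_sy_{s'}^*)_{ll'}|$. Every row of $D$ has Euclidean norm at most $(2m+1)\kappa$, so $\|D_{J,J}\|_F\le C\sqrt L$. Writing out the last application of $\cS_{Y_0Y_0}$, we get
\[
\big|(\cS_{Y_0Y_0}^{k-1}[P])_{ll'}\big|\le\|\cS_{Y_0Y_0}^{k-2}[P]\|\,D_{ll'}\le C\tau^{2k}n^{-2}D_{ll'} .
\]
Since $L^{3/2}\le n^\theta$, it follows that
\[
\|Z\|^2\le\|ZZ^*\|_F\lesssim n^{-2}\big(\sqrt L+L^2n^{-\theta}\big)\lesssim n^{-2}\sqrt L .
\]
Now \eqref{eq:tracenorm} for $X_0$ gives
\[
\Big|\sum_{j\in J}(a_j-v_j)z_j^*\Big|\le\big\|(X_0^{k-1}-V_{k-1}(X_0))_{J,[n]}\big\|_1\,\|Z\|\lesssim\frac{L^{3/4}}n=\frac{\sigma^2}N .
\]
Combined with \eqref{eq:mainterm}, this shows that $\Gamma-t_J\lesssim\sigma^2/N$. The third bound follows from \eqref{eq:tJ}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:trace}}

Call $b$ \emph{good} if the three bounds of Lemma~\ref{lem:block} hold. By Markov's inequality, at least $N/2$ indices are good with probability tending to one. Condition on $\cF$ and assume that this is the case.

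Let $b$ be good, and let $\xi_b'$ be a copy of $\xi_b$ that is independent of $(\xi_b,\hat\xi_b)$. Put $\lambda=\frac12\psi^{-2C_1}\sigma$. Since $\hat\xi_b$ is centered, H\"older's inequality gives
\[
\psi^{-C_1}\sigma^2\le\big|\E(\xi_b-\xi_b')\overline{\hat\xi_b}\big|
\le\lambda\psi^{C_1}\sigma+2\psi^{2C_1}\sigma^2\,\P(|\xi_b-\xi_b'|>\lambda)^{2\theta}.
\]
Hence
\[
\P(|\xi_b-\xi_b'|>\lambda)\ge p_n:=\big(\tfrac14\psi^{-3C_1}\big)^{1/(2\theta)}.
\]
Either the real or the imaginary part of $\xi_b-\xi_b'$ thus exceeds $\lambda/2$ in modulus with probability at least $p_n/2$. One of the two parts, say the real part, has this property for at least $N/4$ indices. For these indices $Q(\operatorname{Re}\xi_b;\lambda/2)^2\le1-p_n/2$, and so $1-Q(\operatorname{Re}\xi_b;\lambda/2)\ge p_n/4$.

The variable $\tr X_0^k$ is $\cF$-measurable. Therefore \eqref{eq:KR} and the choice of $\delta$ give
\[
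\P\Big(\Big|\tr X_0^k+k\sum_b\xi_b\Big|\le\frac\lambda4\ \Big|\ \cF\Big)\le\frac C{\sqrt{Np_n}}\to0 .
\]
Recall that $\sigma=N^2n^{-1/2}$. By Lemma~\ref{lem:lin}, with probability tending to one,
\[
|\tr X^k|\ge\big(\tfrac18\psi^{-2C_1}N^2-\psi^{C_0}N\big)n^{-1/2}\ge n^{-1/2}.
\]
This proves Proposition~\ref{prop:trace}.\qed

\subsection{Conclusion of the proof}

Theorem~\ref{thm:upper} gives the upper bound. For the lower bound, it suffices to consider subsequences along which $r(X)\to r$. There is nothing to prove if $r=0$. Otherwise we divide $X$ by $r$ and assume $r=1$.

Fix $A>0$ and take $k$ from Proposition~\ref{prop:trace}. Since $|\tr X^k|\le n\rho(X)^k$, with probability tending to one we have
\[
\rho(X)\ge n^{-3/(2k)}\ge e^{-3/(2A)}.
\]
As $A$ is arbitrary, Theorem~\ref{thm:main} follows.\qed

\end{document}
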